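\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\Exp}{\mathbf{E}}

\begin{document}

\title{Quantile Regression with Optimal Sampling Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A large quantile regression problem can be solved approximately on a small
reweighted subset of its rows, provided that the subset preserves the loss of
every coefficient vector. We determine how large this subset has to be.
For a problem in $d$ dimensions with quantile parameter $\tau\ge 1/2$, let
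$\mu=\tau/(1-\tau)$. We prove that $\bigO(\mu d/\epsilon^2)$ rows always
preserve the loss to within a factor $1\pm\epsilon$. We also prove that this is
optimal whenever $d\gtrsim\log(2\mu)$ and $1/\epsilon$ is large but
polynomially bounded in $d$. The upper bound comes from a barrier argument that
applies to any sum of asymmetric seminorms, and the construction takes time
exponential in $\mu d/\epsilon^2$ up to a logarithmic factor in the exponent.
At the price of a single factor $\log(2\mu d)$ in the number of rows, we obtain
a randomized algorithm that runs in nearly input-sparsity time.
\end{abstract}

\section{Introduction}

Quantile regression~\cite{KB78} models a prescribed quantile of a response as
a linear function of covariates. When the observations far outnumber the
covariates, it is natural to fit the model on a few carefully chosen and
reweighted observations. Yang, Meng, and Mahoney~\cite{YMM13} showed that this
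can be done with a relative-error guarantee, with a sample whose size does not
depend on the number of observations. In this paper, we find the optimal size
of such a sample, and we give a fast algorithm that comes within one
logarithmic factor of it.

We use the formulation of~\cite{YMM13}. The response is absorbed into a matrix
$A\in\R^{n\times d}$, and the problem is
\begin{equation}\label{pb}
  \textrm{minimize}_{x\in\C}\quad \rho_\tau(Ax),
  \qquad
  \rho_\tau(y)=\sum_i \max\{\tau y_i,\,(\tau-1)y_i\},
\end{equation}
where $\C=\{x\in\R^d : x_1=1\}$. By symmetry we may take $\tau\in[1/2,1)$.
The asymmetry of the loss is measured by $\mu=\tau/(1-\tau)$, which is large
for extreme quantiles. The task is to find a nonnegative diagonal matrix $S$
with few nonzero entries such that
\begin{equation}\label{embed}
  (1-\epsilon)\rho_\tau(Ax)\le\rho_\tau(SAx)\le(1+\epsilon)\rho_\tau(Ax)
  \qquad\text{for all } x\in\R^d .
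\end{equation}
The main theorem of~\cite{YMM13} achieves this with
$\bigO(\mu d^3\log(\mu/\epsilon)/\epsilon^2)$ rows, and then solves
Eqn.~\eqref{pb} on those rows.

Our main technical result, Proposition~\ref{prop:gauge}, is of wider use.
Let $F$ be a sum of nonnegative, convex, positively homogeneous functions on
$\R^d$, and suppose that $F(-x)\le\mu F(x)$ for all $x$. Then
$\bigO(\mu d/\epsilon^2)$ of the terms can be reweighted to approximate $F$
everywhere to within $1\pm\epsilon$. A second result, Lemma~\ref{lem:samp},
shows that independent sampling by $\ell_1$ Lewis weights achieves
Eqn.~\eqref{embed} with $\bigO(\mu d\log(2\mu d)/\epsilon^2)$ rows. Both proofs
represent the remaining error budget as a convex body and follow the measure
of that body as rows are added.

These results are combined in Algorithm~\ref{alg} and Theorem~\ref{thm:main}.
Theorem~\ref{thm:lower} gives the matching lower bound
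$\Omega(\mu d/\epsilon^2)$, which answers a question of Li, Wang, Yang, and
Zhang~\cite{LWYZ20}. One gap remains. We do not know how to reach the optimal
size in polynomial time, and this appears to be open even for $\tau=1/2$.

The best previous bounds are as follows. Li et al.~\cite{LWYZ20} made the
dependence on $d$ nearly linear, at the cost of a quadratic dependence on
$\mu$. Munteanu and Omlor~\cite{MO24} proved a sampling theorem for the loss
$\max\{t,0\}$. Applied to $\tau A$ stacked on $-(1-\tau)A$, it approximates
the quantile loss with
$\bigO(\mu d\,\epsilon^{-2}\log(\mu d/\epsilon)\log^2 d)$ terms. For
$\tau=1/2$, Reis and Rothvoss~\cite{RR26} recently proved that
$\bigO(d/\epsilon^2)$ rows suffice, by a construction that also takes
exponential time. This removed the logarithm from Talagrand's
bound~\cite{Tal90}. Their theorem does not give the right dependence on $\mu$.
Even if the linear part of $\rho_\tau(t)=|t|/2+(\tau-1/2)t$ is kept exactly,
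the $\ell_1$ part is needed to accuracy about $\epsilon/\mu$, which leads to
$\mu^2d/\epsilon^2$ rows. At $\tau=1/2$, our two upper bounds reduce to those
of~\cite{RR26} and~\cite{Tal90,CP15}.

Several ideas in our proofs come from earlier work. The scheme of an upper and
a lower barrier is due to Batson, Spielman, and Srivastava~\cite{BSS12}.
Measuring slack by the volume of a Minkowski difference, and analyzing that
volume line by line, is due to Reis and Rothvoss~\cite{RR26}. Modifying a
convex body one vector at a time while keeping its Gaussian measure above
$1/2$ goes back to Banaszczyk~\cite{Ban98}. Our potential is, up to sign, the
entropic barrier of Bubeck and Eldan~\cite{BE15}, evaluated at the origin and
viewed as a function of the body. Barrier methods for sums in general convex
cones appear in Saunderson~\cite{Sau25} and, judging by its title, in a
preprint of Liu~\cite{Liu26}. We know the latter only through its citation
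in~\cite{Fri26}, and it may overlap with our barrier argument.

\section{Background and Overview of Sampling Methods}

\subsection{Preliminaries}

We write $a_1,\dots,a_n\in\R^d$ for the rows of $A$. We assume that they are
nonzero and that $A$ has full column rank. Logarithms are natural,
$t_+=\max\{t,0\}$, $\nnz(A)$ is the number of nonzero entries of $A$, and
$\omega$ is the exponent of matrix multiplication. The notation
$\widetilde\bigO$ hides polylogarithmic factors.

\begin{definition}[Subspace-preserving Sampling Matrix]
A nonnegative diagonal matrix $S$ that satisfies Eqn.~\eqref{embed} is a
$(1\pm\epsilon)$-distortion sampling matrix for $A$. Its size is the number of
its nonzero entries.
\end{definition}

We rely on the following two known results.

\begin{lemma}[Lewis Weights, from~\cite{Lew78,CP15}]\label{lem:lewis}
There are unique $w_1,\dots,w_n>0$, the $\ell_1$ Lewis weights of $A$, with
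$w_i^2=a_i^T\big(\sum_j a_ja_j^T/w_j\big)^{-1}a_i$. They sum to $d$. In
$\widetilde\bigO(\nnz(A)+d^\omega)$ time one can compute numbers $\bar w_i$
that, with probability at least $0.99$, satisfy $w_i\le\bar w_i\le2w_i$ for
all $i$.
\end{lemma}

\begin{lemma}[Log-concavity, from~\cite{Pre73,Bor74}]\label{lem:lc}
\leavevmode
\begin{enumerate}
\item (Pr\'ekopa--Leindler.) Let $g$ be log-concave and $0<\lambda<1$. If
$K,K_1,K_2$ are compact convex sets with
$K\supseteq\lambda K_1+(1-\lambda)K_2$, then
$\int_Kg\ge(\int_{K_1}g)^\lambda(\int_{K_2}g)^{1-\lambda}$.
\item (Borell.) There is an absolute constant $C_0$ such that
$\Exp e^{2|X|}\le2$ whenever $X$ is a linear function of a log-concave random
vector and $C_0\Exp|X|\le1$.
\end{enumerate}
\end{lemma}

A \emph{gauge} is a convex function $f:\R^d\to[0,\infty)$ with
$f(\lambda x)=\lambda f(x)$ for $\lambda\ge0$. The function
$x\mapsto\rho_\tau(\ip{a_i}{x})$ is an example. We will need to show that
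certain differences of gauges are nonnegative, and we do so through the
following sets.

\begin{definition}[Slack Body]
For a continuous, positively homogeneous $\psi:\R^d\to\R$, let
\[
  K(\psi)=\{u\in\R^d:\ip{u}{x}\le\psi(x)\text{ for all }x\in\R^d\}.
\]
\end{definition}

This set, also called the Wulff shape of $\psi$, is compact and convex, and it
may be empty. It is a polytope if $\psi$ is \emph{piecewise linear}, that is,
linear on each of finitely many polyhedral cones that cover $\R^d$. If $f$ is
a gauge, then $Z=K(f)$ contains the origin and
$f(x)=\max_{z\in Z}\ip{z}{x}$. The next lemma is immediate from the
definition.

\begin{lemma}\label{lem:slack}
Let $t>0$, let $f$ be a gauge, and let $Z=K(f)$.
\begin{enumerate}
\item $K(t\psi)=tK(\psi)$ and $K(\psi+\psi')\supseteq K(\psi)+K(\psi')$.
\item $K(\psi+tf)\supseteq K(\psi)+tZ$ and
$K(\psi-tf)=\{u:u+tZ\subseteq K(\psi)\}$.
\item If $\psi(x)\le0$ for some $x\ne0$, then
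$K(\psi)\subseteq\{u:\ip{u}{x}\le0\}$. If there is no such $x$, we call $\psi$
\emph{positive}, and the origin is then an interior point of $K(\psi)$.
\end{enumerate}
\end{lemma}

\subsection{Sampling methods for quantile regression problems}

Table~\ref{tab} compares the known bounds with ours. The earlier methods fall
into three groups.

\begin{table}[t]
\centering\small
\begin{tabular}{l|ll}
method & size, up to a constant & construction\\ \hline
Yang, Meng, Mahoney~\cite{YMM13} & $\mu d^3\epsilon^{-2}\log(\mu/\epsilon)$ & importance sampling\\
Li, Wang, Yang, Zhang~\cite{LWYZ20} & $\mu^2d\,\epsilon^{-2}\log(\mu d/\epsilon)$ & importance sampling\\
Munteanu, Omlor~\cite{MO24} & $\mu d\,\epsilon^{-2}\log(\mu d/\epsilon)\log^2d$ & importance sampling\\
Reis, Rothvoss~\cite{RR26} ($\tau=1/2$ only) & $d\,\epsilon^{-2}$ & exponential time\\ \hline
Theorem~\ref{thm:main}, part 1 & $\mu d\,\epsilon^{-2}\log(2\mu d)$ & importance sampling\\
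Theorem~\ref{thm:main}, part 2 & $\mu d\,\epsilon^{-2}$ & exponential time\\
Theorem~\ref{thm:lower} (lower bound) & $\mu d\,\epsilon^{-2}$ &
\end{tabular}
\caption{Number of terms needed to preserve the quantile loss. The lower bound
holds in the range of parameters given in Theorem~\ref{thm:lower}.}
\label{tab}
\end{table}

\begin{itemize}
\item \textbf{Via Nets.}
The analysis in~\cite{YMM13} applies Bernstein's inequality at each point of a
net. This captures the linear dependence on $\mu$, but it loses powers of $d$.

\item \textbf{Via Random Processes.}
The analysis in~\cite{LWYZ20} compares the sampling error with a linear
Rademacher process, which loses a factor $\mu$. The chaining argument
in~\cite{MO24} avoids that loss, but it costs three logarithms.

\item \textbf{Via Volume.}
In the $\ell_1$ case~\cite{RR26}, slack bodies are symmetric. A slack body of
positive volume therefore contains the origin, which is the desired
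inequality. For $\tau\ne1/2$ this fails, because volume does not detect where
a body is located.
\end{itemize}

We follow the third approach, but we replace volume by quantities that do
locate the origin. For independent sampling we use Gaussian measure. For the
optimal bound we use the smallest mass of the body under an exponential tilt.

\section{Main Theoretical Results}

\subsection{Main technical ingredients}

We begin with the analysis of independent sampling.

\begin{lemma}[Lewis Weight Sampling Lemma]\label{lem:samp}
Let $\epsilon,\delta\in(0,1)$, let $w_i$ be the Lewis weights of $A$, and let
\[
  s\ge\frac{384\,\mu d}{\epsilon^2}\log\frac{12\mu d}{\delta},
  \qquad \min\{1,sw_i/d\}\le p_i\le1 .
\]
Independently for each $i$, let $S_{ii}=1/p_i$ with probability $p_i$, and
$S_{ii}=0$ otherwise. Then Eqn.~\eqref{embed} holds with probability at least
$1-\delta$.
\end{lemma}

\begin{proof}
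After a change of basis, $\sum_ia_ia_i^T/w_i=I$. The vectors
$\hat a_i=a_i/w_i$ then have unit length, and
$u=\sum_i\ip{u}{\hat a_i}a_i$ for every $u$. Let
$f_i(x)=\rho_\tau(\ip{a_i}{x})/\tau$, so that $K(f_i)$ is the segment
$[-a_i/\mu,a_i]$, and let $F=\sum_if_i$. Set
\[
  k=2\sqrt{\log(12\mu d/\delta)}\ge3,\qquad\lambda=4k\mu/\epsilon,
  \qquad\text{so that}\qquad \lambda d/s\le\epsilon/(24k).
\]
Fix a sign $\pm$, and define
\[
  \xi_i=\frac\epsilon2\pm(1-S_{ii}),\qquad
  \psi_0=\frac{\lambda\epsilon}2F,\qquad
  \psi_i=\psi_{i-1}+\lambda\xi_if_i .
\]
Eqn.~\eqref{embed} says exactly that $\psi_n\ge0$ for both choices of sign.
We follow $\gamma(K(\psi_i))$, where $\gamma$ is the standard Gaussian measure
on $\R^d$.

\emph{The initial body.}
Let $Z_0=\sum_i[-a_i,a_i]$, so that $K(\psi_0)\supseteq2kZ_0$. For
$u\sim\gamma$, truncate each coefficient in $u=\sum_i\ip{u}{\hat a_i}a_i$ to
$[-k,k]$. This writes $u$ as a point of $kZ_0$ plus a remainder $u'$, where
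\[
  \Exp\|u'\|_2\le\sum_iw_i\Exp(|\ip{u}{\hat a_i}|-k)_+\le de^{-k^2/2}.
\]
If $\|u'\|_2\le1$, then $u'=\sum_i\ip{u'}{\hat a_i}a_i\in Z_0$. By Markov's
inequality, $\gamma(K(\psi_0))\ge1-de^{-k^2/2}$.

\emph{A one-dimensional estimate.}
Let $\Phi$ be the standard normal distribution function. Suppose that a random
variable $Y$ satisfies
\begin{equation}\label{Ycond}
  \Exp Y=m\ge0,\qquad|Y|\le1/k,\qquad\Exp Y^2\le m/(12k).
\end{equation}
We claim that
\begin{equation}\label{oneD}
  \Exp\Phi(r+Y)\ge\Phi(r)-\tfrac12me^{-k^2/2}\qquad\text{for all }r\in\R .
\end{equation}
By Taylor's theorem, the left side is at least
$\Phi(r)+m\Phi'(r)-\frac m{24k}\max_{|q-r|\le1/k}|q|\Phi'(q)$. If
$|r|\le2k$, the maximum is at most $3ke^2\Phi'(r)\le24k\Phi'(r)$. If
$|r|>2k$, it is at most $k\Phi'(k)$. Eqn.~\eqref{oneD} follows in both cases.

\emph{One row.}
If $p_i=1$, then $\xi_i>0$ and $K(\psi_i)\supseteq K(\psi_{i-1})$. Otherwise,
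let $Y=\lambda w_i\xi_i$, which has mean $m_i=\lambda w_i\epsilon/2$. We have
$|\xi_i|\le2/p_i$, $\Exp\xi_i^2\le1/p_i$, and
$\lambda w_i/p_i\le\epsilon/(24k)$. Hence $Y$ satisfies Eqn.~\eqref{Ycond}, and
so does $Y/\mu$, with mean $m_i/\mu$.

Condition on the earlier rows. Consider a line $z+\R\hat a_i$, with
$z\perp\hat a_i$, that meets $K(\psi_{i-1})$ in $z+[-r',r]\hat a_i$. This
section has one-dimensional Gaussian measure $\Phi(r)+\Phi(r')-1$. By
Lemma~\ref{lem:slack}, $K(\psi_i)$ contains the possibly empty interval
$z+[-r'-Y/\mu,\,r+Y]\hat a_i$, whose measure is at least
$\Phi(r+Y)+\Phi(r'+Y/\mu)-1$. Applying Eqn.~\eqref{oneD} at both endpoints and
integrating over $z$ gives
\[
  \Exp\gamma(K(\psi_i))\ge\Exp\gamma(K(\psi_{i-1}))-m_ie^{-k^2/2}.
\]

Since $\lambda d\epsilon/2=2k\mu d$, summing over $i$ shows that
$\Exp[1-\gamma(K(\psi_n))]\le3k\mu de^{-k^2/2}$. If $\psi_n$ takes a negative
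value, then $\gamma(K(\psi_n))\le1/2$ by Lemma~\ref{lem:slack}. By Markov's
inequality and a union bound over the two signs, Eqn.~\eqref{embed} fails with
probability at most $12k\mu de^{-k^2/2}\le12\mu de^{-k^2/4}=\delta$.
\end{proof}

\noindent\textbf{Remark.}
Independent sampling cannot avoid a logarithm. If $A$ consists of many copies
of each coordinate vector, the sample must contain every coordinate, and this
takes $\Omega(d\log d)$ rows in expectation.
\medskip

To remove the logarithm, we choose rows adaptively. For a piecewise linear
$\psi$, define
\[
  L_\psi(y)=\int_{K(\psi)}e^{\ip{y}{u}}\,du,\qquad
  \Psi(\psi)=\inf_{y\in\R^d}\log L_\psi(y).
\]
This potential has three basic properties.
\begin{itemize}
\item[(P1)] $\Psi(\psi)>-\infty$ if and only if $\psi$ is positive, and in
that case the infimum is attained.
\item[(P2)] $\Psi$ is concave.
\item[(P3)] $\Psi(t\psi)=\Psi(\psi)+d\log t$ for $t>0$.
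\end{itemize}
For (P1), if $\psi(x)\le0$ with $x\ne0$, then $L_\psi(tx)\to0$ as
$t\to\infty$. If $\psi$ is positive, then $L_\psi(y)\to\infty$ as
$y\to\infty$. For (P2), Lemmas~\ref{lem:lc} and~\ref{lem:slack} show that
$\log L_\psi(y)$ is concave in $\psi$ for each $y$. Property (P3) is a change
of variables.

The next lemma describes how an integral over $K(\psi)$ responds when a
multiple of a gauge is added to $\psi$. Integrals over the boundary of a
polytope are taken with respect to surface measure.

\begin{lemma}[Moving the Facets]\label{lem:prism}
Let $\psi$ be positive and piecewise linear, and let $K=K(\psi)$ have facets
$Q_j$ with outer unit normals $\nu_j$. Let $f$ be a gauge, and choose
$z_j\in K(f)$ with $\ip{z_j}{\nu_j}=f(\nu_j)$. Let $g>0$ be continuous and
log-concave on $\R^d$, and put $G=\int_Kg$ and
$B=\sum_jf(\nu_j)\int_{Q_j}g$. Then, for all $t\in\R$,
\begin{equation}\label{prism}
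  G+\sum_jf(\nu_j)\int_{Q_j}\int_0^tg(u+rz_j)\,dr\,du
  \;\le\;\int_{K(\psi+tf)}g\;\le\;Ge^{tB/G}.
\end{equation}
\end{lemma}

\begin{proof}
Write $K=\{u:\ip{u}{\nu_j}\le h_j\text{ for all }j\}$ and $Z=K(f)$. The map
$(u,r)\mapsto u+rz_j$ on $Q_j\times\R$ has Jacobian $f(\nu_j)$. Only facets
with $f(\nu_j)>0$ contribute to the sum, so we consider only these.

Let $t>0$. The prisms $Q_j+(0,t]z_j$ lie in $(K+tZ)\setminus K$, and we claim
that they overlap only in null sets. Suppose that $u+rz_j=u'+r'z_l$, where
$j\ne l$ and $u,u'$ lie in the relative interiors of $Q_j,Q_l$. The inner
product with $\nu_l$ gives $h_l+r'f(\nu_l)<h_l+rf(\nu_l)$, so $r'<r$. By
symmetry $r<r'$, a contradiction. This proves the first inequality for $t>0$.

Let $t<0$ and $v\in K\setminus K(\psi+tf)$. The largest $r\ge0$ with
$v+rZ\subseteq K$ is less than $|t|$. It satisfies
$\ip{v}{\nu_j}+rf(\nu_j)=h_j$ for some $j$ with $f(\nu_j)>0$, and then
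$v+rz_j\in Q_j$. So the prisms $Q_j+[t,0]z_j$ cover $K\setminus K(\psi+tf)$.
This proves the first inequality for $t<0$.

The function $t\mapsto\log\int_{K(\psi+tf)}g$ is concave, by
Lemmas~\ref{lem:lc} and~\ref{lem:slack}. By the first inequality, it is at
least $\log G+tB/G-o(|t|)$ on both sides of $t=0$. Its derivative at $0$ is
therefore $B/G$, and concavity gives the second inequality.
\end{proof}

We can now prove the central estimate. It is essential that the second-order
term below is $\beta\theta$ and not $\theta^2$. This is what makes the final
bound linear in $\mu$.

\begin{lemma}[Barrier Lemma]\label{lem:barrier}
There is an absolute constant $C_*\ge1$ with the following property. Let
$\psi$ be positive and piecewise linear, and let $\nu_j$ be the outer unit
normals of the facets of $K(\psi)$. Then there are numbers $\sigma_j>0$ such
that, for every piecewise linear gauge $f$, with
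\[
  \beta=\sum_j\sigma_jf(\nu_j),\qquad
  \theta=\sum_j\sigma_j\big(f(\nu_j)+f(-\nu_j)\big),
\]
and for every $t\in\R$ with $C_*|t|\theta\le1$,
\[
  \Psi(\psi+tf)\ge\Psi(\psi)+t\beta-C_*t^2\beta\theta .
\]
\end{lemma}

\begin{proof}
Let $K=K(\psi)$, with facets $Q_j$, and let $x_*$ minimize $L_\psi$. Define
\[
  g_y(u)=e^{\ip{x_*+y}{u}}/L_\psi(x_*),\qquad\sigma_j=\int_{Q_j}g_0 .
\]
The restriction of $g_0$ to $K$ is a log-concave probability density. It has
mean zero, because $\nabla L_\psi(x_*)=0$. Let $U$ have this density, and
define the norm $\|y\|=C_0\Exp|\ip{y}{U}|$, with $C_0$ from
Lemma~\ref{lem:lc}. Put $G(y)=\int_Kg_y=\Exp e^{\ip{y}{U}}$. Since
$e^r\ge1+r+r_+^2/2$ and $\Exp\ip{y}{U}_+=\frac12\Exp|\ip{y}{U}|$, we have
\begin{equation}\label{Glow}
  G(y)\ge1+c_0\|y\|^2,\qquad c_0=1/(8C_0^2).
\end{equation}

Let $Z=K(f)$ and $\bar f(x)=f(x)+f(-x)$, so that $K(\bar f)=Z-Z\supseteq Z$.
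The normals $\nu_j$ span $\R^d$, so $\theta>0$ unless $f\equiv0$, a trivial
case that we exclude. Define
\[
  B(y)=\sum_jf(\nu_j)\int_{Q_j}g_y,\qquad
  H(y)=\sum_j\bar f(\nu_j)\int_{Q_j}g_y .
\]
Then $B\le H$, $B(0)=\beta$, and $H(0)=\theta$. The divergence theorem gives
$\ip{x_*+y}{z}G(y)=\sum_j\ip{\nu_j}{z}\int_{Q_j}g_y$. As $G(y)\ge1$, it follows
that
\begin{equation}\label{div}
  |\ip{x_*+y}{z}|\le H(y)\qquad\text{for all }z\in Z-Z .
\end{equation}

\emph{Step 1: $H(y)\le22\theta$ for $\|y\|\le1$.}
Let $r=1/(100\theta)$ and $K'=K(\psi-r\bar f)$. Apply the first inequality of
Eqn.~\eqref{prism} to $\bar f$ and $g_0$, and use Eqn.~\eqref{div} at $y=0$.
This gives
\[
  \Pr[U\notin K']\le r\theta e^{r\theta}\le1/98 .
\]
By Borell's lemma, $\Exp e^{2\ip{y}{U}}\le2$. The Cauchy--Schwarz inequality
then gives $G(y)\le\sqrt2$ and
$\int_{K\setminus K'}g_y\le\sqrt{2/98}=1/7\le G(y)/7$. Now apply the second
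inequality of Eqn.~\eqref{prism} to $\bar f$ and $g_y$. We obtain
$6/7\le e^{-rH(y)/G(y)}$, and hence
$H(y)\le100\sqrt2\,\log(7/6)\,\theta\le22\theta$.

\emph{Step 2: $|B(y)-\beta|\le14\|y\|\sqrt{\beta\theta}$ for $\|y\|\le1/2$.}
Write $y=ry_0$ with $\|y_0\|=1$ and $0\le r\le1/2$. By convexity of the
exponential, $|e^{\ip{y}{u}}-1|\le2re^{|\ip{y_0}{u}|/2}$. We integrate this
against the measure with density $f(\nu_j)g_0$ on $Q_j$, whose total mass is
$\beta$. By the Cauchy--Schwarz inequality and Step 1,
\[
  |B(y)-\beta|\le2r\sqrt{\beta\,\big(B(y_0)+B(-y_0)\big)}
  \le2r\sqrt{44\beta\theta}\le14r\sqrt{\beta\theta}.
\]

\emph{Step 3: tilts near $x_*$.}
Let $R(y)=L_{\psi+tf}(x_*+y)/L_\psi(x_*)=\int_{K(\psi+tf)}g_y$. Suppose that
$\|y\|\le1/2$ and $22|t|\theta\le1$. For $z\in Z$ we have
$g_y(u+rz)=g_y(u)e^{r\ip{x_*+y}{z}}$. By Eqn.~\eqref{div} and Step 1,
\[
  \int_0^te^{r\ip{x_*+y}{z}}\,dr\ge t-22\theta t^2 .
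\]
Combining Eqn.~\eqref{prism}, Eqn.~\eqref{Glow}, and Step 2, we find
\begin{align}
  R(y)&\ge G(y)+(t-22\theta t^2)B(y)\notag\\
  &\ge1+c_0\|y\|^2+t\beta-22t^2\beta\theta-28|t|\,\|y\|\sqrt{\beta\theta}\notag\\
  &\ge1+t\beta-C_1t^2\beta\theta+\tfrac12c_0\|y\|^2,\label{Rlow}
\end{align}
where $C_1=22+392/c_0$. The last line uses the inequality between arithmetic
and geometric means.

\emph{Step 4: all tilts.}
The second inequality of Eqn.~\eqref{prism} gives $R(0)\le e^{t\beta}$. Recall
that $\beta\le\theta$. If $|t|\theta$ is below a small absolute constant,
Eqn.~\eqref{Rlow} therefore shows that $R(y)>R(0)$ on the sphere $\|y\|=1/2$.
Since $R$ is convex, its infimum is attained inside that sphere. Thus
\[
  \Psi(\psi+tf)-\Psi(\psi)\ge\log(1+v),\qquad v=t\beta-C_1t^2\beta\theta .
\]
For $|t|\theta$ small enough, $|v|\le2|t|\beta\le1/2$. Then
$\log(1+v)\ge v-v^2\ge t\beta-(C_1+4)t^2\beta\theta$, and the lemma holds for
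a sufficiently large $C_*$.
\end{proof}

\begin{proposition}[Sparsification of Sums of Gauges]\label{prop:gauge}
Let $f_1,\dots,f_n$ be gauges on $\R^d$, and let $F=\sum_if_i$. Suppose that
$F(-x)\le\mu F(x)$ for all $x$, where $\mu\ge1$. For every
$\epsilon\in(0,1)$ there are weights $v_i\ge0$, of which
$\bigO(\mu d/\epsilon^2)$ are nonzero, such that
\[
  (1-\epsilon)F(x)\le\sum_iv_if_i(x)\le(1+\epsilon)F(x)
  \qquad\text{for all }x\in\R^d .
\]
\end{proposition}

\begin{proof}
Discard the terms that vanish identically. The set $\{F=0\}$ is a symmetric
convex cone, hence a subspace, and every $f_i$ is invariant under translation
by it. Passing to the quotient, we may assume that $F$ is positive. We first
treat the case where all the $f_i$ are piecewise linear.

Let $\eta=\epsilon/2$ and $\kappa=\eta/(20C_*)$. We maintain a number $T\ge0$
and a vector $v\ge0$, both initially zero. With $F_v=\sum_iv_if_i$, define
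\[
  \psi^+=\big(1+(1+\eta)T\big)F-F_v,\qquad
  \psi^-=\big(1-(1-\eta)T\big)F+F_v .
\]
The potential is $P=\Psi(\psi^+)+\Psi(\psi^-)$, and its initial value is
$2\Psi(F)$. Since $\psi^++\psi^-=2(1+\eta T)F$, properties (P2) and (P3) give
\begin{equation}\label{Pup}
  P\le2\Psi(F)+2d\log(1+\eta T).
\end{equation}
We will show that, whenever $P$ is finite, we can raise it by at least
$\eta^2/(80C_*\mu)$ by increasing $T$ and one coordinate of $v$.

Apply Lemma~\ref{lem:barrier} to $\psi^+$ and to $\psi^-$. Let
$\beta_i^\pm$ and $\theta_i^\pm$ be the quantities that it attaches to $f_i$,
and put
\[
  B^\pm=\sum_i\beta_i^\pm,\qquad\theta_i=\theta_i^++\theta_i^->0,\qquad
  \vartheta=\sum_i\theta_i .
\]
The quantities attached to $F$ are $B^\pm$ and
$\sum_i\theta_i^\pm\le\vartheta$. The hypothesis $F(-x)\le\mu F(x)$ gives
\begin{equation}\label{asym}
  \vartheta\le2\mu(B^++B^-).
\end{equation}
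Draw an index $i$ with probability $\theta_i/\vartheta$. Increase $T$ by
$h=\kappa/\vartheta$, and increase $v_i$ by $t_i=\kappa/\theta_i$. Note that
$\Exp[t_i\beta_i^\pm]=hB^\pm$.

The new $\psi^+$ is the average of $\psi^++2(1+\eta)hF$ and $\psi^+-2t_if_i$.
Lemma~\ref{lem:barrier} applies to both, because $4C_*\kappa\le1$. By (P2),
$\Psi(\psi^+)$ increases by at least
\[
  (1+\eta-8C_*\kappa)\,hB^+-(1+2C_*\kappa)\,t_i\beta_i^+ .
\]
The new $\psi^-$ is the average of $\psi^--2(1-\eta)hF$ and $\psi^-+2t_if_i$.
In the same way, $\Psi(\psi^-)$ increases by at least
\[
  -(1-\eta+2C_*\kappa)\,hB^-+(1-2C_*\kappa)\,t_i\beta_i^- .
\]
By Eqn.~\eqref{asym}, the expected increase of $P$ is at least
\[
  (\eta-10C_*\kappa)\,h\,(B^++B^-)\ge\frac\eta2\cdot\frac\kappa{2\mu}
  =\frac{\eta^2}{80C_*\mu}.
\]
Some index achieves this increase, and we choose it.

After $\lceil160C_*\mu d/\eta^2\rceil$ steps, $P\ge2\Psi(F)+2d$. Then
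Eqn.~\eqref{Pup} forces $\eta T\ge1$. By (P1), both $\psi^+$ and $\psi^-$ are
positive, so
\[
  |F_v-TF|\le(1+\eta T)F\le\epsilon TF .
\]
The weights $v/T$ have the required properties.

For general gauges, approximate each $K(f_i)$ by a sequence of polytopes that
contain the origin. The corresponding gauges converge to $f_i$ uniformly on
the unit sphere, and their sums eventually satisfy the hypothesis with $2\mu$
in place of $\mu$. The resulting weights stay bounded, as one sees by
evaluating the upper bound at a point where $f_i>0$. Any limit point of these
weight vectors proves the proposition.
\end{proof}

\noindent\textbf{Remark.}
A weighted digraph on a vertex set $V$ is $\mu$-balanced if the weights of the
two directions of every cut differ by a factor of at most $\mu$. Give an arc
$e=(u,v)$ of weight $c_e$ the gauge $c_e(x_u-x_v)_+$. Integrating over the
level sets of $x$ shows that $F(-x)\le\mu F(x)$. So such a graph has a cut
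sparsifier with $\bigO(\mu|V|/\epsilon^2)$ arcs, which removes the logarithmic
factors from the bound in~\cite{CCPS21}. For $\mu=1$, the proposition
sparsifies any sum of seminorms to $\bigO(d/\epsilon^2)$ terms; the bound
in~\cite{JLLS23} has additional logarithmic factors but is algorithmic.

\subsection{Main algorithm}

Algorithm~\ref{alg} samples rows by Lewis weights and solves the resulting
subproblem. An optional intermediate step shrinks the sample to the optimal
size.

\begin{algorithm}[t]
\caption{Quantile Regression by Sampling and Reweighting}
\label{alg}
\begin{algorithmic}[1]
\Require $A\in\R^{n\times d}$ of full column rank, $\epsilon\in(0,1/2)$,
$\tau\in[1/2,1)$.
\Ensure A sampling matrix $S$ and a vector $\hat x\in\C$.
\State Compute approximate Lewis weights $\bar w_i$ via Lemma~\ref{lem:lewis}.
\State Let $s$ be the bound of Lemma~\ref{lem:samp} for accuracy $\epsilon/3$
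and $\delta=0.04$. Draw $S$ as in that lemma, with
$p_i=\min\{1,s\bar w_i/d\}$.
\State (Optional.) Find a $(1\pm\epsilon/3)$-distortion sampling matrix $S'$
of least size for the nonzero rows of $SA$, and replace $S$ by $S'S$.
\State Return $S$ and a minimizer $\hat x$ of $\rho_\tau(SAx)$ over $x\in\C$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Quantile Regression with Optimal Sampling Complexity]
\label{thm:main}
Let $\mu=\tau/(1-\tau)$ and $m=\mu d\log(2\mu d)/\epsilon^2$, and let
$\phi(s,d)$ denote the time needed to solve an $s\times d$ quantile regression
problem. With probability at least $0.9$, Algorithm~\ref{alg} returns a
$(1\pm\epsilon)$-distortion sampling matrix $S$ and a vector $\hat x$ with
\[
  \rho_\tau(A\hat x)\le\frac{1+\epsilon}{1-\epsilon}\,
  \min_{x\in\C}\rho_\tau(Ax),
\]
and the following bounds hold.
\begin{enumerate}
\item Without Step 3, $S$ has size $\bigO(m)$, and the running time is
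\[
  \widetilde\bigO(\nnz(A)+d^\omega)
  +\phi\big(\bigO(\mu d\log(2\mu d)/\epsilon^2),\,d\big).
\]
\item With Step 3, $S$ has size $\bigO(\mu d/\epsilon^2)$, and the subproblem
takes time $\phi(\bigO(\mu d/\epsilon^2),d)$. Step 3 itself takes time
$2^{\bigO(m)}$ times a polynomial in the encoding length of the sampled
problem.
\end{enumerate}
In particular, every $A$ has a $(1\pm\epsilon)$-distortion sampling matrix of
size $\bigO(\mu d/\epsilon^2)$.
\end{theorem}

\begin{proof}
Step 1 fails with probability at most $0.01$. If it succeeds, then by
Lemma~\ref{lem:samp} the matrix drawn in Step 2 has distortion
$1\pm\epsilon/3$, except with probability $0.04$. Its expected size is at most
$2s$, so its size is at most $40s=\bigO(m)$, except with probability $0.05$.
Assume from now on that all three events hold. Then $SA$ has full column rank,
and the size and time bounds in part 1 follow.

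For part 2, let $b_1,\dots,b_N$ be the nonzero rows of $SA$, where
$N=\bigO(m)$. The gauges $\rho_\tau(\ip{b_i}{x})$ satisfy the hypothesis of
Proposition~\ref{prop:gauge}, because $\rho_\tau(-t)\le\mu\rho_\tau(t)$.
Hence $S'$ has size $\bigO(\mu d/\epsilon^2)$, and $S'S$ has distortion
$1\pm\epsilon$.

To find $S'$, observe that the hyperplanes $b_i^\perp$ divide $\R^d$ into
pointed cones, on each of which all the gauges are linear. It is therefore
enough to impose the required inequalities on the extreme rays of these cones.
There are at most $2\binom N{d-1}\le2^{N+1}$ such rays. For each of the $2^N$
possible supports of $S'$, this is a linear feasibility problem in the weights,
which gives the stated time.

Finally, let $x^*$ solve Eqn.~\eqref{pb}. With or without Step 3,
\[
  (1-\epsilon)\rho_\tau(A\hat x)\le\rho_\tau(SA\hat x)\le\rho_\tau(SAx^*)
  \le(1+\epsilon)\rho_\tau(Ax^*).\qedhere
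\]
\end{proof}

\noindent\textbf{Remark.}
The leading term in the running time of~\cite{YMM13} is
$\bigO(\nnz(A)\log n)$. It can be retained exactly by running their sampler
first and applying Algorithm~\ref{alg} to its output. Steps 1 and 2 then take
time polynomial in $d$, $\mu$, and $1/\epsilon$.

\section{Optimality of the Sampling Complexity}

In this section, we show that the size in part 2 of Theorem~\ref{thm:main}
cannot be improved. The closest earlier results concern graphs. Andoni,
Krauthgamer, and Woodruff~\cite{AKW14} proved that cut sparsifiers need
$\Omega(|V|/\epsilon^2)$ edges, and Cheng et al.~\cite{CLLTWZ24} proved that
cut sketches of $\mu$-balanced digraphs need $\Omega(\mu|V|/\epsilon^2)$ bits.
A graph has fewer than $|V|^2$ arcs, so such instances need a dimension of
order $\mu/\epsilon^2$ or more. Our instance needs a dimension only
logarithmic in $\mu$.

\begin{theorem}[Lower Bound]\label{thm:lower}
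For every integer $r\ge2$ there is a constant $c_r>0$ such that the following
holds. Let $\tau\in[1/2,1)$, $0<\epsilon\le c_r$, and
$d\ge\max\{2r,\,40\log(2\mu)\}$. Then there is a matrix with $d$ columns and
full column rank for which every $(1\pm\epsilon)$-distortion sampling matrix
has size at least
\[
  c_r\,\mu d\,\min\{\epsilon^{-2},\,d^{\,r-1}\}.
\]
\end{theorem}

\begin{proof}
Let $M=\lfloor\mu\rfloor$, $\ell=\lceil16\log(2\mu)\rceil$, and
$q=\lfloor d/(2r)\rfloor\ge d/(4r)$. There are vectors
$b_1,\dots,b_M\in\{\pm1\}^\ell$ with $\ip{b_k}{b_{k'}}\le\ell/2$ for
$k\ne k'$. Indeed, a random pair violates this with probability at most
$e^{-\ell/8}\le(2\mu)^{-2}$, by Hoeffding's inequality. For each
$k\in\{1,\dots,M\}$ and $j\in\{1,\dots,q\}^r$, let $A$ have the row
\[
  a_{k,j}=(e_{j_1},\dots,e_{j_r},\,b_k,\,1)\in\R^{rq+\ell+1},
\]
where $e_1,\dots,e_q$ is the standard basis of $\R^q$. This matrix has at most
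$d$ columns. To meet the statement exactly, keep a basis of its columns and
take the direct sum with an identity matrix. A sampling matrix for the result
restricts to one for $A$, so it suffices to study $A$.

Let $S$ satisfy Eqn.~\eqref{embed}, and let $S_{k,j}$ be its diagonal entries.
We fix $k$ and count the nonzero entries in block $k$.

\emph{Isolating a block.}
For $y^1,\dots,y^r\in\{0,1\}^q$, let
$x=(y^1,\dots,y^r,\,2b_k/\ell,\,-r-1)$. Then
\[
  \ip{a_{k,j}}{x}_+=y^1_{j_1}\cdots y^r_{j_r},\qquad
  \ip{a_{k',j}}{x}\le0\quad\text{for }k'\ne k,
\]
and every entry of $Ax$ is at least $-(r+3)$. Since $(1-\tau)M\le1$, we get
$\rho_\tau(Ax)\le(r+4)q^r$. Define the multilinear form
\[
  D(y^1,\dots,y^r)=\sum_j(S_{k,j}-1)\,y^1_{j_1}\cdots y^r_{j_r}.
\]
Because $\rho_\tau(t)=t_+-(1-\tau)t$, the error $\rho_\tau(SAx)-\rho_\tau(Ax)$
equals $D(y^1,\dots,y^r)$ plus a linear function of $x$.

Given sign vectors $\zeta^1,\dots,\zeta^r\in\{\pm1\}^q$, write each as a
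difference of two vectors in $\{0,1\}^q$. Take the alternating sum of the
errors at the $2^r$ resulting points $x$. The linear function cancels, since
$r\ge2$, and we are left with
\begin{equation}\label{cutnorm}
  |D(\zeta^1,\dots,\zeta^r)|\le Eq^r,\qquad E=2^r(r+4)\epsilon .
\end{equation}
We choose $c_r$ small enough that $E\le1/8$.

\emph{Counting within the block.}
Let $N=q^{r-1}$. For $1\le i\le q$, let $W_i\in\R^N$ list the entries
$S_{k,j}$ with $j_1=i$, and let $D_i=D(e_i,\cdot,\dots,\cdot)$. The form $D_i$
has coefficient vector $W_i-\mathbf 1$. Choosing the best $\zeta^1$ in
Eqn.~\eqref{cutnorm} gives
\[
  \sum_i|D_i(\zeta^2,\dots,\zeta^r)|\le EqN .
\]
With all signs equal to $1$, this reads $\sum_i\big|\|W_i\|_1-N\big|\le EqN$.
With independent uniform signs, Bonami's lemma~\cite[Chapter~9]{OD14} states
that $\Exp D_i^4\le9^{r-1}(\Exp D_i^2)^2$. H\"older's inequality then gives
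$\Exp|D_i|\ge3^{1-r}\|W_i-\mathbf1\|_2$, and so
$\sum_i\|W_i-\mathbf1\|_2\le3^{r-1}EqN$.

By Markov's inequality, at least $q/2$ indices $i$ satisfy both
\[
  \|W_i\|_1\ge N/2\qquad\text{and}\qquad
  \|W_i\|_2\le4\cdot3^{r-1}EN+\sqrt N .
\]
For each such $i$, the number of nonzero entries of $W_i$ is at least
\[
  \frac{\|W_i\|_1^2}{\|W_i\|_2^2}
  \ge\frac1{4\,(4\cdot3^{r-1}E+N^{-1/2})^2}
  =\Omega_r\big(\min\{\epsilon^{-2},q^{r-1}\}\big).
\]
Summing over these indices and over the $M\ge\mu/2$ blocks completes the proof.
\end{proof}

\noindent\textbf{Remark.}
Some relation between $d$ and $\epsilon$ is to be expected, since in fixed
dimension $\ell_1$ embeddings need only $o(\epsilon^{-2})$ coordinates;
see~\cite{Li26}. Note also that Theorem~\ref{thm:lower} concerns the guarantee
in Eqn.~\eqref{embed}. It does not restrict algorithms that approximate only
the minimizer.

\section{Conclusion}

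We have shown that $\bigO(\mu d/\epsilon^2)$ reweighted rows always preserve
the quantile loss, and that this is optimal when $d\gtrsim\log(2\mu)$ and
$1/\epsilon$ is large but polynomially bounded in $d$. Sampling by Lewis
weights comes within a factor $\log(2\mu d)$ of this size in nearly
input-sparsity time. Our results are theoretical, and we have not evaluated
them empirically.

The main remaining question is whether the optimal size can be reached in
polynomial time. Our barrier argument does not settle it, because the slack
bodies can have exponentially many facets, and we do not know how to estimate
the numbers $\theta_i$ efficiently.

\end{document}
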